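\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Pro}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\um}{\underline{\mathbf m}}
\newcommand{\jj}{\mathbf j}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}

\title[Eyring--Kramers law for linear Boltzmann equations]{A short proof of the Eyring--Kramers law for a class of linear Boltzmann equations}
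\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Normand's complete asymptotic expansion for the small eigenvalues of a semiclassical linear Boltzmann operator. Near a saddle point, our quasimodes are an error function corrected by polynomials times a fixed Gaussian, and each correction solves a finite linear system. The eigenvalues are then obtained from a Schur complement and Rouch\'e's theorem. The proof does not use the analyticity of the symbol of the collision operator, and it gives a spectral gap of order $h$ in place of $h^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
This paper deals with the low temperature limit $h\to0$ of the linear Boltzmann equation
\[
h\partial_tf+Pf=0,\qquad P=X+Q,\qquad X=v\cdot h\partial_x-\partial_xV\cdot h\partial_v .
\]
Here $(x,v)\in\R^{2d}$, the potential $V(x)$ is confining, and the collision operator $Q$ is local in $x$ but not in $v$. The unknown $f(t)\in L^2(\R^{2d})$ is the density of particles divided by $\e^{-W/h}$, where
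\[
W(x,v)=\frac{V(x)}2+\frac{v^2}4 .
\]
When $V$ has several wells, $P$ has exponentially small eigenvalues, which describe the rare transitions between the wells.

Sharp asymptotics of such eigenvalues go by the name of Eyring--Kramers laws. They were proved in \cite{BGK,HKN} for the Witten Laplacian and in \cite{HHS} for supersymmetric Kramers--Fokker--Planck operators. Le Peutrec and Michel \cite{LPM}, and then Bony, Le Peutrec and Michel \cite{BLM}, replaced supersymmetry by Gaussian quasimodes. For Boltzmann operators, Robbe \cite{Robbe} counted the small eigenvalues of the linear relaxation model, and Normand \cite{No} obtained their complete expansion for a class of pseudo-differential collision operators.

The proof in \cite{No} follows the WKB scheme of \cite{BLM}. The quasimode at a saddle point is an error function composed with an unknown phase. The action of $Q$ on it is computed by a complex deformation, for which the symbol has to be analytic. The phase is found from an eikonal equation, through the stable manifold theorem, and from a sequence of transport equations. Finally the quasimodes are projected and orthonormalized, and a theorem on graded matrices is applied. The approach of \cite{LPM,BLM} is also the basis of the later works \cite{No2,No3,De2} on related models.

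Our aim is to prove the main theorem of \cite{No} without these steps. We make three changes.
\begin{enumerate}[label=(\arabic*)]
\item The phase stays \emph{linear}, and all corrections go into a polynomial amplitude. They are found by inverting one operator on finite dimensional spaces, where an integration by parts shows that it is injective. The operator $Q$ enters only through the Taylor series of its symbol.
\item Since the phase is linear and $W$ is quadratic in $v$, no truncation in velocity is needed. All cut-offs are functions of $x$, and they commute with $Q$.
\item A single Schur complement serves both to count the eigenvalues and to compute them.
\end{enumerate}

Several ingredients are borrowed. The error function profile is due to Kramers \cite{Kr}, and formal perturbation expansions around it were used for Fokker--Planck equations by Pollak and Talkner \cite{PT,Ta}. Expansions in polynomials times a Gaussian are classical at the bottom of a potential well \cite{Si}. Lemma \ref{nu} is a form of \cite[Lemma 3.3]{BLM}, and the observation that quasimodes need to be accurate for $P$ but not for $P^*$ comes from \cite{LPM}. Our hypocoercive estimate uses the auxiliary operator of Dolbeault, Mouhot and Schmeiser \cite{DMS} (see also \cite{He}), scaled as in the semiclassical works of Delande \cite{De1,De2}. For Schur complements we refer to \cite{SZ}. What we need from all these works is proved below.

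\subsection{Setting and main results}
We write $\langle Z\rangle=(1+|Z|^2)^{1/2}$. Let $\mathsf S_k$ be the space of smooth scalar or matrix valued functions of $(x,v,\eta)\in\R^{3d}$ which, together with each of their derivatives, are $O(\langle(v,\eta)\rangle^k)$ uniformly in $h$. We denote by $\Op_h$ the semiclassical Weyl quantization in $(v,\eta)$, with $x$ as a parameter. We use the columns of operators
\[
a=h\partial_x+\partial_xV/2,\qquad b=h\partial_v+v/2 .
\]

\begin{hypo}\label{hQ}
We have $Q=b^*\Op_h(M^h)\,b$, where $M^h\in\mathsf S_{-2}$ is a real symmetric $d\times d$ matrix, even in $\eta$. There are $M_k\in\mathsf S_{-2}$ independent of $h$ such that $M^h-\sum_{k<N}h^kM_k\in h^N\mathsf S_{-2}$ for every $N$, and $M_0\geq C^{-1}\langle(v,\eta)\rangle^{-2}\,\mathrm{Id}$.
\end{hypo}

This is Hypothesis 1.3 of \cite{No} with the analyticity in $\eta$ removed.

\begin{hypo}\label{hV}
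The potential $V$ is a smooth Morse function, bounded from below. Its derivatives of order at least two are bounded, and $|\partial_xV|\geq1/C$ for $|x|>C$. The set $\mathcal U^{(0)}$ of its local minima has $n_0\geq2$ elements.
\end{hypo}

There are then finitely many critical points. Following a line of steepest descent from $x$ until it meets $\{|x|\le C\}$ gives $V(x)\geq\inf V+(|x|-C)/C$. Hence $\e^{-W/h}$ belongs to the Schwartz space $\mathcal S=\mathcal S(\R^{2d})$. The flow of $X$ is complete and preserves volume, so $X$ is skew-adjoint on $D=\{u\in L^2\,;\,Xu\in L^2\}$, with core $\mathcal S$. We shall see that $Q$ is bounded, and we give $P$ the domain $D$.

The first result identifies the small spectrum. In \cite[Theorem 1.6]{No} this is done in the half-plane $\{\Re z\le ch^2\}$.

\begin{thm}\label{rough}
Under Hypotheses \ref{hQ} and \ref{hV}, there are $c,C>0$ such that for small $h$ the spectrum of $P$ in $\{\Re z\leq ch\}$ consists of $n_0$ eigenvalues, counted with algebraic multiplicity. They lie in the disc $\{|z|<\e^{-c/h}\}$. In the rest of the half-plane, $\|(P-z)^{-1}\|\leq C(h^{-1}+|z|^{-1})$.
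\end{thm}

To describe these eigenvalues we need the labeling of the minima from \cite{HKN,HHS}. Near a critical point $\s$ of index one, the set $\{V<V(\s)\}$ has two local components. We call $\s$ \emph{separating}, and write $\s\in\mathcal V^{(1)}$, if they lie in different connected components of $\{V<V(\s)\}$. Let $\sigma_2>\sigma_3>\cdots$ be the values of $V/2$ on $\mathcal V^{(1)}$, and let $\sigma_1=+\infty$.

\begin{defi}\label{label}
For $k=1,2,\dots$ in turn, consider each component $E$ of $\{V/2<\sigma_k\}$ that contains no point selected at an earlier step. Select a global minimum $\m$ of $V|_E$ and put
\[
E(\m)=E,\qquad\jj(\m)=\partial E\cap\mathcal V^{(1)},\qquad\boldsymbol\sigma(\m)=\sigma_k,\qquad S(\m)=\sigma_k-V(\m)/2 .
\]
The point selected at the first step is denoted by $\um$.
\end{defi}

Every local minimum gets selected, and $\jj(\m)\neq\emptyset$ for $\m\ne\um$ (see Appendix \ref{applabel}). We make the same generic assumption as \cite{No}.

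\begin{hypo}\label{hG}
Each $\m\in\mathcal U^{(0)}$ is the only global minimum of $V|_{E(\m)}$, and the sets $\jj(\m)$ are pairwise disjoint.
\end{hypo}

Finally, for $\s\in\mathcal V^{(1)}$, let $\nu^\s=(\nu_1^\s,\nu_2^\s)\in\R^{2d}\setminus\{0\}$ solve
\begin{equation}\label{eqnu}
\begin{pmatrix}0&-\Hess_\s V\\ \mathrm{Id}&M_0(\s,0,0)\end{pmatrix}\nu^\s=-\alpha^\s\nu^\s,\qquad \alpha^\s=M_0(\s,0,0)\nu_2^\s\cdot\nu_2^\s .
\end{equation}
By Lemma \ref{nu}, this vector exists and is unique up to sign. The vector $\nu^\s$ of \cite{No} satisfies \eqref{eqnu}, so the following statement contains \cite[Theorem 1.7]{No}.

\begin{thm}\label{main}
Under Hypotheses \ref{hQ}, \ref{hV} and \ref{hG}, the eigenvalues of Theorem \ref{rough} can be listed as $(\lambda(\m,h))_{\m\in\mathcal U^{(0)}}$ so that $\lambda(\um,h)=0$ and, for $\m\neq\um$,
\begin{equation}\label{EK}
\lambda(\m,h)=h\,\e^{-2S(\m)/h}\,\frac{\det(\Hess_\m V)^{1/2}}{2\pi}\,B_h(\m).
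\end{equation}
Here $B_h(\m)$ has a classical expansion $\sum_{k\geq0}h^k\beta_k(\m)$ with real coefficients, and
\begin{equation}\label{beta0}
\beta_0(\m)=\sum_{\s\in\jj(\m)}|\det(\Hess_\s V)|^{-1/2}\,M_0(\s,0,0)\nu_2^\s\cdot\nu_2^\s>0 .
\end{equation}
In particular, $0$ is a simple eigenvalue and the other ones have positive real part.
\end{thm}

Theorem \ref{rough} is proved in Section \ref{secrough}. The quasimodes are built in Section \ref{secquasi}, and Theorem \ref{main} is proved in Section \ref{secvp}. Throughout, $h$ is small, and the constants $c,C>0$ are independent of $h$ and may change from line to line. We use four standard properties of the Weyl calculus (\cite[Chapter 4]{Zw}, \cite[Chapters 7 and 8]{DS}).
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If $p\in\mathsf S_k$ and $q\in\mathsf S_l$, then $\Op_h(p)\Op_h(q)\in\Op_h(pq+h\mathsf S_{k+l})$.
\item\label{W2} If $p\in\mathsf S_0$, then $\Op_h(p)=O(1)$ on $L^2$. If $p$ is also Hermitian, $\Op_h(p)$ is self-adjoint, and $p\geq2c>0$ implies $\Op_h(p)\geq c$ for small $h$.
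\item\label{W3} For small $h$, the operator $\Lambda=\Op_h(\langle(v,\eta)\rangle)$ has an inverse in $\Op_h(\mathsf S_{-1})$.
\item\label{W4} If $|\partial^\gamma p|\leq C_\gamma\langle(x,v,\eta)\rangle^k$ for all $\gamma$, then $\Op_1(p)$ is continuous on $\mathcal S$, with bounds depending only on $k$ and the $C_\gamma$.
\end{enumerate}

\section{Rough localization of the small spectrum}\label{secrough}

In this section we only assume Hypotheses \ref{hQ} and \ref{hV}. The operators $a_j,a_j^*$ commute with the $b_k,b_k^*$, and
\begin{equation}\label{alg}
\begin{gathered}
X=b^*a-a^*b,\qquad [a_j,a_k]=[b_j,b_k]=0,\\
[a_j,a_k^*]=h\,\partial^2_{jk}V,\qquad[b_j,b_k^*]=h\delta_{jk}.
\end{gathered}
\end{equation}
The harmonic oscillator $b^*b$ has spectrum $h\N$. Let $\Pi$ be the orthogonal projection on its kernel $\e^{-v^2/4h}L^2(\R^d_x)$, so that $b_j\Pi=0$ and $\Pi b_j^*=0$. By \ref{W1} and \ref{W2}, the operators $\Op_h(M^h)$ and $Q$ are self-adjoint and $O(1)$. The first lemma is \cite[Lemma 2.1]{No}, and its proof follows the same idea.

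\begin{lem}\label{micro}
We have $Q\geq ch(1-\Pi)$.
\end{lem}

\begin{proof}
By \ref{W1} and \ref{W3}, both $\Lambda\Op_h(M^h)\Lambda$ and $\Lambda^{-1}(1+b^*b)\Lambda^{-1}$ are, up to $O(h)$, quantizations of uniformly positive symbols in $\mathsf S_0$. So both are $\geq c$. Inverting the second inequality gives
\[
\Op_h(M^h)\geq c\Lambda^{-2}\geq c^2(1+b^*b)^{-1}.
\]
Since $(1+b^*b)b_j=b_j(1-h+b^*b)$, we get $Q\geq c^2\,b^*b\,(1-h+b^*b)^{-1}\geq c^2h(1-\Pi)$.
\end{proof}

In particular $Q\ge0$. Since $P^*=2Q-P$, we also have
\begin{equation}\label{adj}
\|Q^{1/2}u\|\leq C\|bu\|,\qquad\|P^*u\|\leq\|Pu\|+C\|bu\| .
\end{equation}
The next lemma is the classical harmonic approximation for the Witten Laplacian \cite{Si,HS}. Its proof is recalled in Appendix \ref{appwitten}.

\begin{lem}\label{witten}
For some $c>0$, the spectral subspace of $a^*a$ in $L^2(\R^d_x)$ associated with $[0,ch]$ has dimension at most $n_0$.
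\end{lem}

\subsection{Hypocoercivity}
Let
\[
R=(h+a^*a)^{-1}\Pi,\qquad A=b^*aR,\qquad K=1-hR .
\]
The operator $K$ equals $1$ on $\operatorname{Ker}\Pi$ and $a^*a(h+a^*a)^{-1}$ on $\operatorname{Ran}\Pi$.

\begin{lem}\label{aux}
We have $\|A\|\leq1$ and, for $u\in D$,
\[
\Re\langle Pu,(A+A^*)u\rangle\geq h\langle Ku,u\rangle-C\sqrt h\,\|Q^{1/2}u\|\,\|u\| .
\]
\end{lem}

\begin{proof}
Let $\phi\in\e^{-v^2/4h}\,\mathcal C_c^\infty(\R^d_x)$ and $w=b^*a\phi$. The relations \eqref{alg} give
\begin{gather*}
\|w\|^2=h\|a\phi\|^2\le\|(h+a^*a)\phi\|^2,\qquad bw=ha\phi,\\
Xw=\sum_{j,k}b_j^*b_k^*a_ja_k\phi-h\,a^*a\phi,\qquad \|b_j^*b_k^*\Pi\|\le\sqrt2\,h,\\
\sum_{j,k}\|a_ja_k\phi\|^2=\|a^*a\phi\|^2-h\langle(\Hess V)a\phi,a\phi\rangle\leq C\|(h+a^*a)\phi\|^2 .
\end{gather*}
Now $\mathcal C_c^\infty(\R^d)$ is a core for $a^*a$, which is a Schr\"odinger operator with a smooth potential bounded from below. Since $X$ and $b$ are closed, these relations extend to $\phi\in\operatorname{Ran}R$. Thus $A$ maps $L^2$ into $D$, and
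\[
\|A\|\leq1,\qquad\|bA\|\leq\sqrt h,\qquad\|XA\|\leq Ch,\qquad\Pi XA=-hK\Pi .
\]
Moreover $AQ=0$, and $AX=-\sum_{j,k}b_j^*\Pi b_k\,a_j(h+a^*a)^{-1}a_k^*$ on $\mathcal S$. Since $\|b_j^*\Pi\|=\sqrt h$ and $\|a_j(h+a^*a)^{-1/2}\|\le1$, we get $\|AXu\|\leq Ch\|(1-\Pi)u\|$ on $\mathcal S$, hence on $D$. Using \eqref{adj}, we find
\begin{align*}
\Re\langle Pu,(A+A^*)u\rangle&=\Re\big(-\langle u,XAu\rangle+\langle AXu,u\rangle+\langle Qu,Au\rangle\big)\\
&\geq h\langle Ku,u\rangle-Ch\|(1-\Pi)u\|\,\|u\|-C\sqrt h\,\|Q^{1/2}u\|\,\|u\| .
\end{align*}
By Lemma \ref{micro}, the first error term is bounded by a multiple of the second.
\end{proof}

\subsection{Resolvent estimate and reduction to a matrix}
We call an $h$-dependent subspace $F\subset\mathcal S$ \emph{admissible} if $\dim F=n_0$ and
\[
\|af\|+\|bf\|+\|Pf\|=O(\e^{-c/h})\|f\|\qquad\text{for }f\in F .
\]
Let $\Pro$ be the orthogonal projection on such a space. By \eqref{adj}, $P\Pro$ and $\Pro P$ are bounded operators of norm $O(\e^{-c/h})$. Let $\hat P=(1-\Pro)P$, acting in $F^\perp$ with domain $D\cap F^\perp$.

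\begin{prop}\label{schur}
There is $c_0>0$ such that the following holds for every admissible $F$ and for small $h$. On $\{\Re z\leq c_0h\}$, the operator $\hat R(z)=(\hat P-z)^{-1}(1-\Pro)$ exists and is $O(h^{-1})$. In this half-plane, the spectrum of $P$ is the set of zeros of $\det\mathcal E$, where
\[
\mathcal E(z)=\Pro\big(P-z-P\hat R(z)P\big)\big|_F .
\]
Each zero is an eigenvalue whose algebraic multiplicity is the order of the zero.
\end{prop}

\begin{proof}
We first bound $K$ from below on $F^\perp$. By Lemma \ref{witten}, $\|K^{1/2}g\|\geq c\|g\|$ on a subspace of codimension at most $n_0$. If $u\in F^\perp$ is a unit vector, this subspace contains a unit vector $f+tu$ with $f\in F$, and then $\|f\|,|t|\le1$. Since $hK\leq a^*a+b^*b$, we have $\|K^{1/2}f\|=o(1)$. Hence $\|K^{1/2}u\|\geq c/2$.

Put $\mathcal N=1+\delta(A+A^*)$ with $0<\delta\leq1/2$, so that $0\leq\mathcal N\leq2$. For $u\in D\cap F^\perp$, Lemma \ref{aux} now gives
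\begin{align*}
\Re\langle Pu,\mathcal Nu\rangle&\geq\|Q^{1/2}u\|^2+c\delta h\|u\|^2-C\delta\sqrt h\,\|Q^{1/2}u\|\,\|u\|\\
&\geq(c\delta-C^2\delta^2)h\|u\|^2 .
\end{align*}
Fix $\delta$ so that $4c_0:=c\delta-C^2\delta^2>0$. For $\Re z\leq c_0h$, using $\Pro P=O(\e^{-c/h})$, we obtain
\[
2\|(\hat P-z)u\|\,\|u\|\geq\Re\langle(\hat P-z)u,\mathcal Nu\rangle\geq c_0h\|u\|^2 .
\]
The operator $(\Pro P|_F)\oplus\hat P$ is a bounded perturbation of $X$, so $\hat P-z$ is invertible for large negative $z$. The uniform lower bound extends the invertibility to the whole half-plane, by connectedness.

Gaussian elimination in $F\oplus F^\perp$ shows that $P-z$ is invertible exactly when $\mathcal E(z)$ is, and that then
\begin{equation}\label{res}
(P-z)^{-1}=\hat R+(1-\hat RP)\,\mathcal E^{-1}\,\Pro(1-P\hat R).
\end{equation}
Here $\hat R$ is holomorphic, and $\Pro(1-P\hat R)(1-\hat RP)|_F=1+\Pro P\hat R^2P|_F=-\mathcal E'$. Hence the Riesz projection of $P$ at a zero of $\det\mathcal E$ has trace $\frac1{2i\pi}\oint\operatorname{tr}(\mathcal E^{-1}\mathcal E')\,\D z$, which is the order of that zero.
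\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Take $f=\chi(x)\e^{-W/h}$, where $\chi$ is a cut-off equal to $1$ near a local minimum and supported close to it. Then $bf=0$, $af=h(\partial_x\chi)\e^{-W/h}$ and $Pf=v\cdot af$. So $n_0$ such functions with disjoint supports span an admissible space. We have $\mathcal E(z)=-z+O(\e^{-c/h})$. For $|z|\geq\e^{-c/2h}$ this gives $\|\mathcal E(z)^{-1}\|\leq2/|z|$ and $\det\mathcal E(z)=(-z)^{n_0}(1+o(1))$. Rouch\'e's theorem and \eqref{res} conclude the proof.
\end{proof}

\section{Accurate quasimodes}\label{secquasi}

\subsection{The model operator at a saddle point}
Fix $\s\in\mathcal V^{(1)}$. In this subsection and the next, we translate $x$ and add a constant to $V$ so that $\s=0$ and $V(\s)=0$. We drop the exponent $\s$ and write
\[
y=(x,v),\qquad H=\Hess_\s V,\qquad\Gamma=M_0(\s,0,0),\qquad W_0(y)=\tfrac14(Hx\cdot x+v^2).
\]

\begin{lem}\label{nu}
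Equation \eqref{eqnu} has a nonzero real solution $\nu$, unique up to sign, and $\nu_2\neq0$. With $\ell(y)=\nu\cdot y$, the quadratic form $2W_0+\ell^2$ is positive definite, and its Hessian has determinant $|\det H|$.
\end{lem}

\begin{proof}
The equation can be rewritten as
\[
\nu_1=-(\alpha+\Gamma)\nu_2,\qquad(H+\alpha\Gamma+\alpha^2)\nu_2=0,\qquad\alpha=\Gamma\nu_2\cdot\nu_2 .
\]
A nonzero solution must have $\nu_2\neq0$, hence $\alpha>0$. The ordered eigenvalues of $H+t\Gamma+t^2$ increase strictly to $+\infty$ for $t\geq0$, and at $t=0$ one is negative and the others are positive. So this matrix is singular for exactly one $t=\alpha>0$, and its kernel is then a line. The third equation fixes $\nu_2$ on this line up to sign.

The Hessian of $2W_0+\ell^2$ is $\widetilde H+2\nu\,{}^t\nu$, where $\widetilde H=\operatorname{diag}(H,\mathrm{Id})$. Since $H\nu_2=\alpha\nu_1$, we have $\widetilde H^{-1}\nu\cdot\nu=\alpha^{-1}\nu_1\cdot\nu_2+|\nu_2|^2=-1$. The determinant is therefore $(1-2)\det\widetilde H=|\det H|>0$. As $\widetilde H+2\nu\,{}^t\nu\geq\widetilde H$ has at least $2d-1$ positive eigenvalues, it is positive definite.
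\end{proof}

The difference $W-W_0$ is $O(|x|^3)$ and does not depend on $v$. So for small $r>0$,
\begin{equation}\label{coer}
W(y)+\ell(y)^2/2\geq c|y|^2\qquad\text{for }|x|\leq2r\text{ and all }v\in\R^d .
\end{equation}
We now introduce
\begin{gather*}
L_0=v\cdot\partial_x-Hx\cdot\partial_v+(v-\partial_v)\cdot\Gamma\partial_v,\\
\theta_0(y)=\frac1{\sqrt{2\pi}}\int_0^{\ell(y)}\e^{-t^2/2}\,\D t,\qquad\mathcal G=\big\{p\,\e^{-\ell^2/2}\,;\,p\in\R[y]\big\}.
\end{gather*}
The following lemma takes the place of the eikonal and transport equations.

\begin{lem}\label{model}
We have $L_0\theta_0=0$, and $L_0$ is a bijection from $\mathcal G$ to itself.
\end{lem}

\begin{proof}
Equation \eqref{eqnu} says that $L_0\ell=-\alpha\ell$ and $\Gamma\partial_v\ell\cdot\partial_v\ell=\alpha$. Hence $L_0(\varphi(\ell))=-\alpha(\varphi''(\ell)+\ell\varphi'(\ell))$ for any smooth $\varphi$. This gives $L_0\theta_0=0$ and
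\[
L_0\big(p\,\e^{-\ell^2/2}\big)=\big(L_0p+2\ell\,\Gamma\nu_2\cdot\partial_vp+\alpha p\big)\e^{-\ell^2/2}.
\]
So $L_0$ preserves each of the finite dimensional subspaces $\{\deg p\leq k\}$ of $\mathcal G$, and it suffices to prove that it is injective.

Let $g\in\mathcal G$. The field $v\cdot\partial_x-Hx\cdot\partial_v$ is divergence free and annihilates $W_0$, so
\[
\int_{\R^{2d}}(L_0g)\,g\,\e^{-2W_0}\,\D y=\int_{\R^{2d}}\Gamma\partial_vg\cdot\partial_vg\;\e^{-2W_0}\,\D y .
\]
Although $\e^{-2W_0}$ is unbounded, the integrations by parts are valid: every term is a polynomial times $\e^{-2W_0-\ell^2}$, which decays by Lemma \ref{nu}. If $L_0g=0$, then $g$ does not depend on $v$. But $g(x,t\nu_2)\to0$ as $t\to\infty$, so $g=0$.
\end{proof}

\subsection{Action of $P$ near a saddle point}
Fix $\chi\in\mathcal C_c^\infty(B(0,2r);[0,1])$, a function of $x$ equal to $1$ on $B(0,r)$.

\begin{prop}\label{local}
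There are real numbers $(\gamma_k)_{k\geq0}$, with $\gamma_0=\alpha|\det H|^{-1/2}$, for which the following holds. For every $N\geq1$, there is a smooth real function $\Theta$ on $\R^{2d}$, depending on $h$, such that $\chi\Theta\e^{-W/h}\in\mathcal S$ and
\begin{align}
\big|\Theta-\1_{\{\ell>0\}}\big|\,\e^{-W/h}&\leq C\e^{-c|y|^2/h}\qquad\text{for }|x|\leq2r,\label{l1}\\
\big\|\chi\,(h\nabla\Theta)\,\e^{-W/h}\big\|&=O\big(h^{(d+1)/2}\big),\label{l2}\\
\big\|\chi P\big(\Theta\e^{-W/h}\big)\big\|&=O\big(h^{N+1}h^{(d+1)/2}\big),\label{l3}\\
\big\|Q^{1/2}\big(\chi\Theta\e^{-W/h}\big)\big\|^2&=\frac h{2\pi}(2\pi h)^d\Big(\sum_{k<N}\gamma_kh^k+O(h^N)\Big).\label{l4}
\end{align}
\end{prop}

\begin{proof}
Let $\eps=\sqrt h$ and $n=2N+1$.

\emph{Rescaling.} We substitute $\eps y$ for $y$. Norms in the original variable are $h^{d/2}$ times those in the new one. The function $W/h$ becomes
\[
W_\eps(y)=\frac{v^2}4+\frac12\int_0^1(1-t)(\Hess_{t\eps x}V)\,x\cdot x\,\D t,
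\]
and $P$ becomes $hP_\eps$, where, with $\tilde b=\partial_v+v/2$,
\[
P_\eps=v\cdot\partial_x-\eps^{-1}(\partial_xV)(\eps x)\cdot\partial_v+\tilde b^*\Op_1\big(M^h(\eps x,\eps v,\eps\eta)\big)\tilde b .
\]
The weight $\omega_\eps(y)=\chi(\eps x)\e^{-W_\eps(y)}$ is defined for all $\eps\in[-1,1]$, and $\omega_{-\eps}(y)=\omega_\eps(-y)$. We claim that
\begin{equation}\label{smooth}
\text{for }g\in\mathcal G,\text{ the map }\eps\mapsto\omega_\eps g\text{ is smooth from }[-1,1]\text{ to }\mathcal S .
\end{equation}
Indeed, all derivatives of $W_\eps$ and $\chi(\eps x)$ in $(\eps,y)$ are polynomially bounded, and $W_\eps+\ell^2/2\geq c|y|^2$ for $|\eps x|\le2r$ by \eqref{coer}.

By Taylor's formula and Hypotheses \ref{hQ} and \ref{hV},
\begin{align*}
\eps^{-1}(\partial_xV)(\eps x)&=\sum_{j<n}\eps^jU_j(x)+\eps^nU^\eps(x),\\
M^h(\eps x,\eps v,\eps\eta)&=\sum_{j<n}\eps^j\Gamma_j(x,v,\eta)+\eps^n\Gamma^\eps(x,v,\eta).
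\end{align*}
The $U_j$ and $\Gamma_j$ are real polynomials independent of $n$ and $\eps$, with $U_0=Hx$ and $\Gamma_0=\Gamma$. Each $U_j$ is homogeneous of degree $j+1$. Each $\Gamma_j$ is even in $\eta$ and has parity $(-1)^j$ in $(x,v,\eta)$. The remainders and all their derivatives are $O(\langle(x,v,\eta)\rangle^{n+1})$ uniformly in $\eps$. By \ref{W4}, the operators $U^\eps$ and $\Op_1(\Gamma^\eps)$ are thus equicontinuous on $\mathcal S$.

The transport part of $P_\eps$ annihilates $W_\eps$, we have $\tilde b(\theta\e^{-W_\eps})=\e^{-W_\eps}\partial_v\theta$, and functions of $x$ commute with $\Op_1$. So, for $\theta$ with polynomially bounded derivatives,
\begin{equation}\label{conj}
\chi(\eps x)P_\eps\big(\theta\e^{-W_\eps}\big)=\omega_\eps\sum_{j<n}\eps^jL_j\theta+\eps^n\big(\tilde b^*\Op_1(\Gamma^\eps)-{}^tU^\eps\big)(\omega_\eps\partial_v\theta),
\end{equation}
where $L_0$ is the model operator and, for $j\geq1$,
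\[
L_j=-U_j\cdot\partial_v+\e^{v^2/4}\,\tilde b^*\Op_1(\Gamma_j)\,\e^{-v^2/4}\,\partial_v .
\]
Each $L_j$ is a differential operator with polynomial coefficients and no term of order zero. The coefficients are real because $\Gamma_j$ is real and even in $\eta$. Since $\nabla\theta_0\in\mathcal G^{2d}$, it follows that $L_j$ maps $\R\theta_0+\mathcal G$ into $\mathcal G$. It also multiplies the parity in $y$ by $(-1)^j$.

\emph{Construction.} By Lemma \ref{model} we may define recursively
\begin{equation}\label{rec}
\theta_k=-L_0^{-1}\sum_{j=1}^kL_j\theta_{k-j}\in\mathcal G,\qquad k\geq1 .
\end{equation}
By induction, $\theta_k$ has parity $(-1)^{k+1}$. We set
\[
\theta^\eps=\frac12+\sum_{k<n}\eps^k\theta_k,\qquad\Theta(y)=\theta^\eps(y/\eps).
\]

\emph{Estimates.} We have $|\theta^\eps-\1_{\{\ell>0\}}|\leq C\langle y\rangle^C\e^{-\ell^2/2}$, so \eqref{l1} follows from \eqref{coer}. By \eqref{smooth}, the family $\omega_\eps\nabla\theta^\eps$ is bounded in $\mathcal S$, which gives \eqref{l2}. In $\sum_{j<n}\eps^jL_j\theta^\eps$, the powers of $\eps$ below $n$ cancel by \eqref{rec}, and the other coefficients lie in $\mathcal G$. Hence \eqref{conj} with $\theta=\theta^\eps$ is $O(\eps^n)$ in $\mathcal S$. The norm in \eqref{l3} is therefore $O(h^{1+d/2}\eps^n)$, as claimed.

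Finally, put $w_\eps=\omega_\eps\partial_v\theta^\eps$. The left-hand side of \eqref{l4} equals $h^{d+1}(I(\eps)+O(\eps^n))$, where
\[
I(\eps)=\sum_{j<n}\eps^j\big\langle\Op_1(\Gamma_j)w_\eps,w_\eps\big\rangle .
\]
The function $I$ is real, and it is smooth on $[-1,1]$ by \eqref{smooth}. It is even, because $w_{-\eps}(y)=w_\eps(-y)$ and $\Gamma_j$ has parity $(-1)^j$. So its Taylor expansion contains only integer powers of $h$. The coefficients of order less than $n$ in $\eps$ do not change when $n$ increases, and by Lemma \ref{nu},
\[
I(0)=\frac{\Gamma\nu_2\cdot\nu_2}{2\pi}\int_{\R^{2d}}\e^{-2W_0-\ell^2}\,\D y=\frac\alpha{2\pi}\,(2\pi)^d\,|\det H|^{-1/2}.
\]
This proves \eqref{l4}.
\end{proof}

\subsection{Global quasimodes}
We return to the original coordinates and write $\ell_\s(x,v)=\nu^\s\cdot(x-\s,v)$, $\chi_\s$, $\Theta_\s$ for the objects above. In \eqref{coer}--\eqref{l4}, $y$ now stands for $(x-\s,v)$ and $W$ for $W-V(\s)/2$. The sign of $\nu^\s$ is still free.

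\begin{lem}\label{topo}
Let $\sigma\in\R$, let $E$ be a component of $\{V/2<\sigma\}$, and put $\Sigma=\{V/2\leq\sigma\}$ and $J=\partial E\cap\mathcal V^{(1)}$.
\begin{enumerate}[label=\alph*)]
\item The function $\1_{\overline E}$ is locally constant on $\Sigma\setminus J$.
\item For $\s\in J$, the sign of $\nu^\s$ can be chosen so that $\1_{\{\ell_\s>0\}}(x,0)=\1_{\overline E}(x)$ for all $x\in\Sigma\setminus\{\s\}$ close to $\s$.
\end{enumerate}
\end{lem}

\begin{proof}
Only points $x_0\in\partial E$ matter. Such a point has $V(x_0)/2=\sigma$ and is not a local minimum. On a suitable small coordinate ball $\mathcal O$ centered at $x_0$, the function $V/2-\sigma$ is either a coordinate or a form $|p|^2-|q|^2$ with $\dim q\geq1$. Hence $\mathcal O_-=\mathcal O\cap\{V/2<\sigma\}$ is dense in $\mathcal O\cap\Sigma$, and it is connected unless $x_0$ is critical of index one. If $x_0\notin J$, then $\mathcal O_-$ lies in a single component of $\{V/2<\sigma\}$, which must be $E$. So $\mathcal O\cap\Sigma\subset\overline E$, and a) follows.

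If $x_0=\s\in J$, then $\mathcal O\cap\Sigma\setminus\{\s\}$ consists of two connected half-cones. By a), and because $\s$ is separating, one lies in $\overline E$ and the other does not meet it. By \eqref{coer}, $\ell_\s(\cdot,0)$ vanishes on neither. Let $e$ be an eigenvector for the negative eigenvalue of $\Hess_\s V$. For small $t>0$, the points $\s\pm te$ lie in the union of the half-cones, and $\ell_\s(\cdot,0)$ takes opposite values at them. So it has opposite signs on the two half-cones, and b) follows.
\end{proof}

From now on we assume Hypothesis \ref{hG}.

\begin{prop}\label{global}
There are real numbers $\beta_k(\m)$, with $\beta_0(\m)$ given by \eqref{beta0}, for which the following holds. For every $N\geq1$, there are unit vectors $f_\m\in\mathcal S$, $\m\in\mathcal U^{(0)}$, such that the numbers $\mu_\m=\langle Pf_\m,f_\m\rangle$ satisfy $\mu_{\um}=0$ and
\begin{equation}\label{g1}
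\mu_\m=h\,\e^{-2S(\m)/h}\,\frac{\det(\Hess_\m V)^{1/2}}{2\pi}\Big(\sum_{k<N}\beta_k(\m)h^k+O(h^N)\Big)>0
\end{equation}
for $\m\ne\um$. Moreover, for all $\m$ and all $\m'\neq\m$,
\begin{gather}
\|af_\m\|+\|bf_\m\|=O(\sqrt{\mu_\m}),\qquad\|Pf_\m\|=O\big(h^{N+1}\sqrt{\mu_\m}\big),\label{g2}\\
\langle f_\m,f_{\m'}\rangle=O(\e^{-c/h}),\qquad\langle Pf_\m,f_{\m'}\rangle=O\big(\e^{-c/h}\sqrt{\mu_\m\mu_{\m'}}\big).\label{g3}
\end{gather}
\end{prop}

\begin{proof}
We take $f_\m=u_\m/\|u_\m\|$, where $u_{\um}=\e^{-W/h}$ and the other $u_\m$ are defined below. Note that $u_{\um}$ is annihilated by $a$, $b$, $P$ and $P^*$.

\emph{Definition of $u_\m$.} Let $\m\neq\um$. We apply Lemma \ref{topo} with $\sigma=\boldsymbol\sigma(\m)$, $E=E(\m)$ and $J=\jj(\m)$, and choose the signs as in b). We take $r$ so small that the closed balls of radius $2r$ around the points of $\mathcal V^{(1)}$ are disjoint, and that \eqref{coer}, property b) and the inequality $V>V(\m)$ hold on those centered in $J$.

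Let $\Sigma'=\Sigma\setminus\bigcup_{\s\in J}B(\s,r)$. By a), the sets $\Sigma'\cap\overline E$ and $\Sigma'\setminus\overline E$ are disjoint and compact. Choose $\kappa\in\mathcal C_c^\infty(\R^d_x;[0,1])$ equal to $1$ near the first and to $0$ near the second. By Hypothesis \ref{hG}, the open set $\{V>V(\m)\}\cup\{\m\}$ contains $\overline E$, and we take $\kappa$ supported in it. With $\chi_0=1-\sum_{\s\in J}\chi_\s$ and $\psi=\e^{-(W-\sigma)/h}$, we set
\[
u_\m=\Big(\chi_0\kappa+\sum_{\s\in J}\chi_\s\Theta_\s\Big)\psi .
\]
All the cut-offs depend on $x$ only. Therefore
\begin{equation}\label{action}
\begin{gathered}
au_\m=\sum_{\s\in J}\chi_\s(h\partial_x\Theta_\s)\psi+h\rho\psi,\qquad bu_\m=\sum_{\s\in J}\chi_\s(h\partial_v\Theta_\s)\psi,\\
Pu_\m=\sum_{\s\in J}\chi_\s P(\Theta_\s\psi)+h\,v\cdot\rho\,\psi,
\end{gathered}
\end{equation}
where $\rho=\chi_0\,\partial_x\kappa+\sum_{\s\in J}(\Theta_\s-\kappa)\,\partial_x\chi_\s$.

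\emph{The gluing error.} We claim that
\begin{equation}\label{rho}
\|\langle v\rangle\rho\,\psi\|=O(\e^{-c/h}).
\end{equation}
Let $\rho_0$ be obtained from $\rho$ by replacing each $\Theta_\s$ with $\1_{\{\ell_\s>0\}}$. As $|x-\s|\geq r$ on $\supp\partial_x\chi_\s$, the bound \eqref{l1} gives \eqref{rho} for $\rho-\rho_0$. The function $\rho_0$ is bounded, independent of $h$ and compactly supported in $x$. So it suffices to show that it vanishes near each point $(x,v)$ of the compact set $\{W\leq\sigma\}$, for then $W\geq\sigma+c$ on its support.

This is clear if $x$ lies in some $B(\s,r)$, $\s\in J$. Otherwise $x\in\Sigma'$, and $\kappa$ equals the constant $\1_{\overline E}(x)$ near $x$. Suppose in addition that $x\in\supp\chi_\s$. The segment from $(x,0)$ to $(x,v)$ lies in $\{W\le\sigma\}$, so $\ell_\s$ does not vanish on it, by \eqref{coer}. By b), $\1_{\{\ell_\s>0\}}$ then equals the same constant near $(x,v)$. This proves \eqref{rho}.

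\emph{Normalization.} For small $\delta>0$ we have $u_\m=\psi$ on $\{|x-\m|<\delta\}$. On the rest of the supports of $\kappa$ and of the $\chi_\s$, we have $V\geq V(\m)+c$. Together with \eqref{l1}, this shows that the norm of $u_\m$ on $\{|x-\m|\geq\delta\}$ is $O(\e^{(S(\m)-c)/h})$. Laplace's method gives
\begin{equation}\label{norm}
\|u_\m\|^2\sim\e^{2S(\m)/h}\,(2\pi h)^d\det(\Hess_\m V)^{-1/2}\,(1+c_1h+c_2h^2+\cdots),
\end{equation}
with real coefficients independent of $N$. Thus $f_\m$ is $O(\e^{-c/h})$ in $L^2(\{|x-\m|\geq\delta\})$. The same holds for $f_{\um}$, since $\um$ is the only global minimum of $V$. This gives the first estimate in \eqref{g3}.

\emph{Conclusion.} Since $u_\m$ is real, $\langle Xu_\m,u_\m\rangle=0$. Since $Q$ annihilates $\chi_0\kappa\psi$ and is local in $x$,
\[
\langle Pu_\m,u_\m\rangle=\sum_{\s\in J}\big\|Q^{1/2}(\chi_\s\Theta_\s\psi)\big\|^2 .
\]
Now \eqref{l4} and \eqref{norm} give \eqref{g1}, and show that $\sqrt{\mu_\m}\,\|u_\m\|$ is of exact order $h^{(d+1)/2}$. Hence \eqref{g2} follows from \eqref{action}, \eqref{rho}, \eqref{l2} and \eqref{l3}. Lastly, for distinct $\m,\m'\ne\um$, we insert \eqref{action} in
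\[
\langle Pu_\m,u_{\m'}\rangle=\langle au_\m,bu_{\m'}\rangle-\langle bu_\m,au_{\m'}\rangle+\langle\Op_h(M^h)bu_\m,bu_{\m'}\rangle .
\]
Since $\jj(\m)\cap\jj(\m')=\emptyset$ and $\Op_h(M^h)$ is local in $x$, only the terms containing a gluing error remain. They are $O(\e^{-c/h})$ by \eqref{rho} and \eqref{l2}. This gives the second estimate in \eqref{g3}.
\end{proof}

\section{Computation of the small eigenvalues}\label{secvp}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N\geq2$. By Proposition \ref{global}, the $f_\m$ form an almost orthonormal basis of an admissible space $F$. We apply Proposition \ref{schur} to it and consider, for $\Re z\leq c_0h$, the matrix
\[
T_{\m\m'}(z)=\langle\mathcal E(z)f_\m,f_{\m'}\rangle=\langle(P-z)f_\m,f_{\m'}\rangle-\langle\hat R(z)Pf_\m,P^*f_{\m'}\rangle .
\]
Its determinant is $\det\mathcal E(z)$ times the Gram determinant of the basis. So its zeros are the small eigenvalues of $P$, with their multiplicities. By \eqref{adj} and \eqref{g2}, the last term above is $O(h^{-1}h^{N+1}\sqrt{\mu_\m\mu_{\m'}})$. With \eqref{g3}, we get
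\begin{equation}\label{T}
T_{\m\m'}(z)=(\mu_\m-z)\,\delta_{\m\m'}+O\Big(h^N\sqrt{(\mu_\m+|z|)(\mu_{\m'}+|z|)}\Big).
\end{equation}

Let $\mathcal D$ be the union of the $n_0$ discs $\{|z-\mu_\m|\leq h^{N-1}\mu_\m\}$. The disc of $\um$ is $\{0\}$, and it meets no other one. For $z\notin\mathcal D$ and every $\m$,
\[
\mu_\m+|z|\leq2\mu_\m+|z-\mu_\m|\leq3h^{1-N}|z-\mu_\m| .
\]
The error in \eqref{T} is then $O\big(h\,|z-\mu_\m|^{1/2}|z-\mu_{\m'}|^{1/2}\big)$. Expanding the determinant, we find
\[
\det T(z)=(1+O(h))\prod_{\m\in\mathcal U^{(0)}}(\mu_\m-z)\qquad\text{for }z\notin\mathcal D,\ \Re z\le c_0h .
\]
So all the zeros lie in $\mathcal D$. By Rouch\'e's theorem, each connected component of $\mathcal D$ contains as many zeros as it has discs. A component other than $\{0\}$ is a chain of fewer than $n_0$ discs, so the ratio of any two of its points is $1+O(h^{N-1})$. Hence $0$ is a simple eigenvalue, and the other small eigenvalues can be listed so that
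\begin{equation}\label{final}
\lambda(\m,h)=\mu_\m\big(1+O(h^{N-1})\big),\qquad\m\neq\um .
\end{equation}

It remains to make the listing independent of $N$. Let $\tilde\lambda(\m,h)$ be the right-hand side of \eqref{EK}, with $B_h(\m)$ replaced by a Borel sum of $\sum_kh^k\beta_k(\m)$. For each $h$, choose a listing of the nonzero small eigenvalues that minimizes $\max_{\m\neq\um}|\lambda(\m,h)/\tilde\lambda(\m,h)-1|$. By \eqref{g1} and \eqref{final}, this minimum is $O(h^{N-1})$ for every $N$, which proves the theorem.
\end{proof}

\appendix

\section{Proof of Lemma \ref{witten}}\label{appwitten}
We have $a^*a=-h^2\Delta+|\partial_xV|^2/4-h\Delta V/2$. Let $x_1,x_2,\dots$ be the critical points of $V$. Take a partition $\sum_{i\geq0}\phi_i^2=1$ with $\partial_x\phi_i=O(h^{-2/5})$, where for $i\geq1$ the function $\phi_i$ is supported in $B(x_i,2h^{2/5})$ and equals $1$ on $B(x_i,h^{2/5})$. Then
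\[
\|au\|^2=\sum_{i\geq0}\|a(\phi_iu)\|^2+O(h^{6/5})\|u\|^2 .
\]
On $\supp\phi_0$, the potential of $a^*a$ is at least $ch^{4/5}$. On $\supp\phi_i$, $i\ge1$, the operator $a^*a$ differs by $O(h^{6/5})$ from a harmonic oscillator with eigenvalues
\[
h\sum_{j=1}^d\Big(k_j|t_j|+\frac{|t_j|-t_j}2\Big),\qquad k\in\N^d,
\]
where the $t_j$ are the eigenvalues of $\Hess_{x_i}V$. These are all at least $ch$, except for a simple eigenvalue $0$ when $x_i$ is a minimum. So $\|au\|^2\geq ch\|u\|^2$ whenever $\phi_iu$ is orthogonal to the ground state for each minimum $x_i$. These are $n_0$ linear conditions on $u$, and the min-max principle gives the lemma.\qed

\section{The labeling of the minima}\label{applabel}
We check the two classical facts stated after Definition \ref{label}, using only Lemma \ref{topo} a). Fix $\m\in\mathcal U^{(0)}$. For $V(\m)/2<\sigma\leq+\infty$, let $E_\sigma$ be the component of $\m$ in $\{V/2<\sigma\}$, and let $Z(\sigma)=E_\sigma\cap\mathcal U^{(0)}$. This finite set increases with $\sigma$ and equals $\{\m\}$ for $\sigma$ close to $V(\m)/2$. It is left continuous in $\sigma$, because paths are compact.

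Suppose that $\sigma$ is finite and $\partial E_\sigma\cap\mathcal V^{(1)}=\emptyset$. By Lemma \ref{topo} a), the compact set $\overline{E_\sigma}$ has arbitrarily small neighborhoods on whose boundary $V/2>\sigma$. As $\partial E_\sigma$ contains no local minimum, $Z$ is constant near $\sigma$. In particular, $Z$ can jump only at the values $\sigma_k$.

It follows that $Z(\sigma_k)=\{\m\}$ for the smallest $\sigma_k>V(\m)/2$, so $\m$ is selected at that step at the latest. If $\m$ is selected at a step $k\geq2$, then $Z(\sigma_{k-1})$ contains a point selected earlier, while $Z(\sigma_k)$ does not. So $Z$ jumps at $\sigma_k$, and $\jj(\m)\neq\emptyset$.

\end{document}
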